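\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thEG}{Theorem EG}
\newtheorem*{thBe}{Theorem Be}
\newtheorem*{thLSNL}{Theorem LSNL}
\newtheorem*{thLj}{Theorem Lj}
\newtheorem*{thBMRS}{Theorem BMRS}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\cH}{\mathcal H}

\title{Perfect powers among Gaussian multinomial coefficients,\\
with a gap principle for the Nagell--Ljunggren equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every integer $q\ge2$, the Gaussian binomial coefficient
$\qbin nk$ is never a perfect power when $2\le k\le n-2$. More generally, the
only Gaussian multinomial coefficients which can be perfect powers are the
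repunits $(q^n-1)/(q-1)$. The proof combines known results on binomial Thue
equations with a gap principle for the lengths of those repunits in a given base
which are $\ell$-th powers.
\end{abstract}

\section{Introduction}

Let $q\ge2$ be an integer. For a positive integer $m$, put
\[
[m]=\frac{q^m-1}{q-1},\qquad [m]!=[1][2]\cdots[m].
\]
If $n=k_0+\cdots+k_r$ is a sum of at least two positive integers, the Gaussian
multinomial coefficient
\[
\qbin{n}{k_0,\ldots,k_r}=\frac{[n]!}{[k_0]!\cdots[k_r]!}
\]
is an integer. For $r=1$ it is the Gaussian binomial coefficient $\qbin n{k_1}$.
When $q$ is a prime power, it counts the flags of a given type in
$\mathbb F_q^n$. We are concerned with the Diophantine equation
\begin{equation}\label{main}
\qbin{n}{k_0,\ldots,k_r}=y^\ell,\qquad y\ge2,\quad \ell\ge2,
\end{equation}
in which all the parameters, including $q$, are unknown.

The model for this question is the following theorem on ordinary binomial
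coefficients. It was proved by Erd\H os \cite{Er51} for $k\ge4$ and completed by
Gy\H ory \cite{Gy97}.

\begin{thEG}
Apart from the case $k=\ell=2$, the only solution of $\binom nk=y^\ell$ with
$k\ge2$, $n\ge2k$ and $\ell\ge2$ is $\binom{50}{3}=140^2$.
\end{thEG}

For the partition $n=(n-1)+1$ with $n\ge3$, equation \eqref{main} is the
Nagell--Ljunggren equation $[n]=y^\ell$. It has the solutions $(q,n)=(3,5)$,
$(7,4)$, $(18,3)$, and whether there are others is a well-known open problem; see
\cite{BuMi02}. For the other partitions, the closest earlier works are the
following. Luca and Shorey \cite{LuSh05} solved the equation
$[m+1]\cdots[m+k]=y^\ell$, $k\ge2$. This is the case $k_1=\cdots=k_r=1$ of
\eqref{main}, and the analogue of the theorem of Erd\H os and Selfridge
\cite{ErSe75}. Luca \cite{Lu12} then took up Gaussian binomial coefficients and
obtained finiteness results. To our knowledge, neither the binomial case nor the
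general case had been solved completely.

We show here that \eqref{main} has no solution at all outside the
Nagell--Ljunggren case, which we leave open.

As is customary, we split the left-hand side of \eqref{main} into cyclotomic
factors. If the factor $q+1$ is absent, we can hope to reach an equation
$(q+1)z^\ell-(q-1)x^\ell=2$. This gives an exceedingly good rational approximation
to the $\ell$-th root of a rational number close to $1$, and it is ruled out in
\cite{SaSh99,BMRS99,Be01}. The argument fails when the factor $q+1$ is present,
as happens for $\qbin nk$ whenever $n$ is even and $k$ is odd. We then use the
fact that \eqref{main} produces several solutions of the Nagell--Ljunggren
equation with the same $q$ and $\ell$, and we prove that their lengths must be far
apart. Beyond the quoted results, the proof needs no machine computation.

\section{Perfect powers among Gaussian multinomial coefficients}

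Our main result is the following.

\begin{theorem}\label{th:main}
Let $q\ge2$ and $k_0\ge k_1\ge\cdots\ge k_r\ge1$ be integers, and put
$n=k_0+\cdots+k_r$. If $k_0\le n-2$, then $\qbin n{k_0,\ldots,k_r}$ is not a
perfect power.
\end{theorem}

The three solutions of the Nagell--Ljunggren equation listed above show that the
assumption $k_0\le n-2$ cannot be dropped. For $r=1$ we get the analogue of
Theorem EG, now without any exception.

\begin{corollary}
Let $q,n,k$ be integers with $q\ge2$ and $2\le k\le n-2$. Then $\qbin nk$ is not a
perfect power. In particular, if $q$ is a prime power, the number of
$k$-dimensional subspaces of $\mathbb F_q^n$ is not a perfect power.
\end{corollary}

\section{A gap principle for the Nagell--Ljunggren equation}

The proof of Theorem \ref{th:main} depends on the following statement.

\begin{theorem}\label{th:gap}
Let $q\ge2$ and $\ell\ge3$ be integers. Let $\cH$ be a set of pairwise coprime
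integers $h>1$, for each of which $[h]$ is an $\ell$-th power.

{\rm(i)} The elements of $\cH\cup\{1\}$ are pairwise incongruent modulo $\ell$.

{\rm(ii)} Any three elements $h_1<h_2<h_3$ of $\cH$ satisfy
\begin{equation}\label{gap}
\frac{2h_1^2}{h_2h_3}+\frac{h_1^2}{h_3^2}<\frac4\ell .
\end{equation}
In particular,
\begin{equation}\label{gap2}
h_3>\lambda h_1,\qquad\text{where }\lambda=\tfrac12\sqrt{3\ell}.
\end{equation}
\end{theorem}

Assertion (i) is an immediate consequence of a theorem of Bennett, and we claim no
novelty for it. The two assertions are used together: by (i), a large set $\cH$
forces $\ell$ to be large, and then (ii) forces $\cH$ to be lacunary.

\section{Proof of Theorem \ref{th:gap}}

We quote the main theorem of \cite{Be01}.

\begin{thBe}
For non-zero integers $a,b$ and an integer $\ell\ge3$, at most one pair $(X,Y)$ of
positive integers satisfies $|aX^\ell-bY^\ell|=1$.
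\end{thBe}

If $[h]=Y^\ell$ and $h=j+\ell s$ with $0\le j<\ell$, then
$q^j(q^s)^\ell-(q-1)Y^\ell=1$. This also holds for $h=1$. By Theorem Be, $j$
determines $s$, which proves (i).

For (ii), write $[h_i]=y_i^\ell$. The integers $q,y_1,y_2,y_3$ exceed $1$ and are
pairwise coprime. Put $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. On the plane
$a_1+a_2+a_3=0$, with coordinates $(a_2,a_3)$, consider the norm
\[
\|a\|=\max\Bigl\{\sum_i a_i^+h_i,\ \sum_i a_i^-h_i\Bigr\}.
\]
Its unit ball contains the points $\pm(1/h_2,0)$, $\pm(0,1/h_3)$ and
$\pm(-1/h_3,1/h_3)$, so its area is at least $2/(h_2h_3)+1/h_3^2$. The integer
points for which $\ell$ divides $\sum a_ih_i$ form a lattice of determinant at
most $\ell$.

Suppose that \eqref{gap} fails. The closed ball of radius $\ell h_1$ then has area
at least $4\ell$. By Minkowski's theorem, there are integers $a_1,a_2,a_3$, not all
zero, and an integer $s$ such that
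\[
\sum_i a_i=0,\qquad \sum_i a_ih_i=\ell s,\qquad \|a\|\le\ell h_1 .
\]
Set
\[
A=q^{s^-}\prod_i y_i^{a_i^+},\qquad B=q^{s^+}\prod_i y_i^{a_i^-}.
\]
By coprimality, $A\ne B$. Since $y_i^\ell<q^{h_i}$, both $A^\ell$ and $B^\ell$ are
at most $q^{\|a\|}$. Hence
\begin{equation}\label{low}
|\log(A/B)|\ge\frac1{\max\{A,B\}}\ge q^{-h_1}.
\end{equation}

On the other hand, $A/B$ is very close to $1$, because
\[
(A/B)^\ell=\prod_i(1-q^{-h_i})^{a_i}.
\]
Put $\sigma=\sum a_i^+=\sum a_i^-$. One of $a_1^+,a_1^-$ is zero, so
$\sigma h_2\le\|a\|\le\ell h_1$. Each number $-\log(1-q^{-h_i})$ lies between $0$
and $1/(q^{h_1}-1)$. Therefore
\[
|\log(A/B)|\le\frac{\sigma}{\ell\,(q^{h_1}-1)}
\le\frac{h_1}{(h_1+1)(q^{h_1}-1)} .
\]
Together with \eqref{low}, this gives $q^{h_1}\le h_1+1$, which is false since
$h_1\ge2$. This proves \eqref{gap}, and \eqref{gap2} follows from $h_2<h_3$.

\section{Proof of Theorem \ref{th:main}: first reductions}

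We need three more known results. The first one gathers theorems of Lebesgue
\cite{Le50}, St\o rmer \cite{St99}, Nagell \cite{Na21} and Ljunggren \cite{Lj42}.

\begin{thLSNL}
Let $\ell$ be an odd prime and $Z\ge2$ an integer. Then $Z^2+1$ is not of the form
$Y^\ell$ or $2Y^\ell$. If $Z^2+Z+1$ is of the form $Y^\ell$ or $3Y^\ell$, then
$Z=18$. If $Z^2-Z+1$ is of the form $Y^\ell$ or $3Y^\ell$, then $Z=2$ or $Z=19$.
\end{thLSNL}

The second one is due to Ljunggren \cite{Lj43}.

\begin{thLj}
If $h\ge3$ and $[h]$ is a square, then $(q,h)=(7,4)$ or $(3,5)$.
\end{thLj}

The third one was established in \cite{BMRS99} and in \cite{Be01}, following work
of Saradha and Shorey \cite{SaSh99}.

\begin{thBMRS}
If $q\ge2$ and $h\ge3$, then $(q^{2h}-1)/(q^2-1)$ is not a perfect power.
\end{thBMRS}

From now on we assume that $F=\qbin n{k_0,\ldots,k_r}$ is an $\ell$-th power, with
$\ell$ prime, and we seek a contradiction. Put
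\[
N=k_0,\qquad k=n-k_0\ge2,\qquad W=\{N+1,\ldots,N+k\}.
\]
Let $w(e)$ be the number of multiples of $e$ in $W$, and let $\Phi_e$ be the
$e$-th cyclotomic polynomial. Then
\[
F=\prod_{e\ge2}\Phi_e(q)^{m(e)},\qquad
0\le m(e)=w(e)-\sum_{i=1}^r\Bigl\lfloor\frac{k_i}e\Bigr\rfloor\le w(e).
\]
For a prime $p$ not dividing $q$, let $o_p$ be the order of $q$ modulo $p$. Recall
that $o_p<p$ and that
\begin{equation}\label{chain}
p\mid\Phi_e(q)\ \Longrightarrow\ p\nmid q\ \text{ and }\ e=o_p\,p^j
\ \text{ for some }j\ge0 .
\end{equation}
We write $v_p$ for the $p$-adic valuation. An integer is \emph{$3$-smooth} if it
has the form $2^a3^b$. The \emph{$3$-smooth part} of a positive integer is its
largest $3$-smooth divisor.

The first lemma is a variant of the familiar device of isolating the index
divisible by the highest power of $2$; compare \cite{LuSh05}.

\begin{lemma}\label{l:smooth}
Assume that $\ell$ is odd. Let $e\ge3$ be $3$-smooth, with $e>k_1$ and $w(e)=1$,
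and let $\nu$ be the multiple of $e$ in $W$. Then $(\nu,q)$ is one of $(3,18)$,
$(6,2)$, $(6,19)$.
\end{lemma}

\begin{proof}
We may replace $e$ by the $3$-smooth part of $\nu$. If $d$ has $3$-smooth part $e$,
then $m(d)=1$ when $d\mid\nu$, and $m(d)=0$ otherwise. These $d$ therefore
contribute to $F$ the factor
\[
G=\prod_{f\mid\nu/e}\Phi_{ef}(q)=\Phi_e(q^{\nu/e}).
\]
Let $p\ge5$ be a prime dividing $G$. By \eqref{chain}, every $d$ with
$p\mid\Phi_d(q)$ has $3$-smooth part $e$. Hence $v_p(G)=v_p(F)$ is a multiple of
$\ell$.

If $e$ is a power of $2$, then $G=Z^2+1$ with $Z=q^{\nu/4}$, and $G$ is divisible
neither by $3$ nor by $4$. Otherwise, $G=Z^2+Z+1$ with $Z=q^{\nu/3}$, or
$G=Z^2-Z+1$ with $Z=q^{\nu/6}$, and $G$ is divisible neither by $2$ nor by $9$. We
conclude by Theorem LSNL, since none of $18$, $2$, $19$ is a perfect power.
\end{proof}

\noindent\emph{The case $N<k$.}
Here $k_1\le N<n/2$, so $m(e)=w(e)=1$ for $n/2<e\le n$.

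Let $\ell$ be odd. If $n\ge4$, the power of $2$ in $(n/2,n]$ contradicts Lemma
\ref{l:smooth}. If $n=3$, the lemma gives $q=18$, and $F=19\cdot7^3$ is not a
perfect power.

Let $\ell=2$, and let $p$ be the largest prime not exceeding $n$. Then $p\ge3$,
$p>n/2$, and $[p]$ is coprime to every other $[j]$ with $j\le n$. Thus $[p]$ is a
square, so $q=3$ and $n\in\{5,6\}$ by Theorem Lj. Since $\Phi_4(3)=10$, we get
$v_5(F)=1$, a contradiction.

\medskip
We assume henceforth that $N\ge k$. Put
\[
\kappa=\max\{k_1,\,k-1,\,2\}\le k .
\]
For $e>\kappa$ we have $m(e)=w(e)\le1$. Write each $\nu\in W$ as
\[
\nu=u(\nu)\,h(\nu),
\]
where the prime factors of $u(\nu)$ are at most $\kappa$ and those of $h(\nu)$
exceed $\kappa$. The integers $h(\nu)$ are odd and pairwise coprime.

\begin{lemma}\label{l:rough}
For every $\nu\in W$, the integer $[h(\nu)]$ is an $\ell$-th power. If $m(2)=0$,
then $h(\nu)=1$ for every even $\nu\in W$.
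\end{lemma}

\begin{proof}
Put $h=h(\nu)$. We have $[h]=\prod\Phi_e(q)$, the product being over the divisors
$e>1$ of $h$, and $m(e)=1$ for each of them. Let $p$ be a prime dividing one of
these factors, so that $e=o_pp^i$. Either $p\mid e$ or $p>o_p=e$, and so $p>\kappa$.
Let $d=o_pp^j\ge2$ satisfy $m(d)>0$. All the prime factors of $d$ exceed $\kappa$,
and one of them divides $e$. The element of $W$ divisible by $d$ must then be
$\nu$, so $d\mid h$. By \eqref{chain}, we get $v_p([h])=v_p(F)$. This proves the
first assertion.

Suppose now that $m(2)=0$, that $\nu$ is even and that $h>1$. Put
\[
G=\frac{q^h+1}{q+1}=\prod_{e\mid h,\ e>1}\Phi_{2e}(q),
\]
where again $m(2e)=1$ for each factor. A prime $p$ dividing such a factor
$\Phi_{2e}(q)$ is odd, so $o_p=2f$ with $e=fp^i$, and as before $p>\kappa$. If
$m(2fp^j)>0$, then $fp^j>1$ since $m(2)=0$, and the preceding argument shows that
$fp^j\mid h$. Thus $v_p(G)=v_p(F)$, and $G$ is an $\ell$-th power. So is
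$G\,[h]=(q^{2h}-1)/(q^2-1)$, contrary to Theorem BMRS.
\end{proof}

\noindent\emph{The case $\ell=2$.}
Since $N\ge k$, Sylvester's theorem \cite{Sy92} provides $\nu\in W$ with a prime
factor larger than $k$. By Lemma \ref{l:rough} and Theorem Lj, we have $q=3$,
$h(\nu)=5$ and $k\le4$, and no element of $W$ has a prime factor larger than $5$.
If $\nu>5$, then $10$ or $15$ divides $\nu$. If $\nu=5$, then $6\in W$ or
$W=\{4,5\}$. Now
\[
\Phi_{10}(3)=61,\quad \Phi_{15}(3)=4561,\quad \Phi_6(3)=7,\quad \Phi_4(3)=10 .
\]
By \eqref{chain}, the prime $61$, $4561$, $7$ or $5$, respectively, divides $F$
exactly once. This is a contradiction.

\medskip
We assume henceforth that $\ell$ is odd.

\begin{lemma}\label{l:avoid}
No element of $W$ is divisible by a $3$-smooth integer larger than $k$. In
particular, no element of $W$ is $3$-smooth.
\end{lemma}

\begin{proof}
All the elements of $W$ exceed $k$, so Lemma \ref{l:smooth} shows that
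$4,8\notin W$. Then $3\notin W$, since otherwise $N=k=2$ and $W=\{3,4\}$. By the
same lemma, it remains to exclude the case $6\in W$ with $q\in\{2,19\}$. In this
case $W\subset\{5,6,7\}$, so $[5]$ or $[7]$ is an $\ell$-th power by Lemma
\ref{l:rough}. But these numbers are $31$ and $127$ for $q=2$, and $151\cdot911$ and
$701\cdot70841$ for $q=19$.
\end{proof}

Let $\cH$ be the set of the integers $h(\nu)$, $\nu\in W$, which exceed $1$, and
let $t$ be its cardinality. By Lemma \ref{l:rough}, Theorem \ref{th:gap} applies to
$\cH$. If $\ell\le\kappa$, no element of $\cH$ is divisible by $\ell$. Therefore
\begin{equation}\label{count}
t\le\ell-1,\qquad\text{and}\qquad t\le\ell-2\ \text{ if }\ \ell\le\kappa .
\end{equation}
In particular, $t\ge3$ implies $\ell\ge5$. By \eqref{gap2}, any three elements
$h_1<h_2<h_3$ of $\cH$ thus satisfy
\begin{equation}\label{gap3}
h_3>1.9\,h_1 .
\end{equation}
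As $W$ contains no number $2^a$ or $3\cdot2^a$, the quotient of any two of its
elements is less than $3/2$. Consequently,
\begin{equation}\label{twoprimes}
W\ \text{contains at most two prime numbers.}
\end{equation}

\section{Proof of Theorem \ref{th:main} for $k\ge25$}

For $1<U\le N$, put
\[
D(U)=\sum_{\nu\in W}\Bigl(\log\frac U{u(\nu)}\Bigr)^+ .
\]
The gap principle bounds this quantity from above.

\begin{lemma}\label{l:D}
Assume that $\kappa\ge11$ and $N\ge500$. Then $N>8k$ and $D(500)<42$. Moreover,
\[
D(U)\le(\log U)^2+2\log U\qquad\text{for }500\le U\le N .
\]
\end{lemma}

\begin{proof}
The numbers $384$, $432$, $486$, $512$, $576$, $648$, $729$ and their products by
powers of $2$ form a sequence of $3$-smooth integers in which consecutive terms
have ratio at most $9/8$. By Lemma \ref{l:avoid}, we get $n<9N/8$, that is, $N>8k$.

Only those $\nu$ with $h(\nu)>1$ contribute to $D(U)$. Arrange them by decreasing
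values of $h(\nu)$. By \eqref{gap2}, the $i$-th one satisfies
$h(\nu)\le n\lambda^{-j}$, where $j=\lfloor(i-1)/2\rfloor$, and hence
$u(\nu)\ge\frac89\lambda^j$. Writing $L=\log U$, we deduce that $D(U)$ is at most
the sum of the first $t$ terms of the sequence
\[
L,\ L,\ c_1,\ c_1,\ c_2,\ c_2,\ \ldots,\qquad
c_j=\bigl(L+\log\tfrac98-j\log\lambda\bigr)^+ .
\]
If $\ell\le7$, then $t\le5$ by \eqref{count}, and $D(U)\le5L$ gives both bounds. If
$\ell\ge11$, then $\log\lambda>1$, so that
\[
D(U)\le2L+2\sum_{j\ge1}\bigl(L+\tfrac12-j\bigr)^+\le2L+L^2 .
\]
Now take $U=500$, so that $L<6.22$ and $L+\log\frac98<6.34$. If $\ell=11$, then
$t\le9$ and $\log\lambda>1.05$, whence
\[
D(500)\le2(6.22+5.29+4.24+3.19)+2.14<41 .
\]
If $\ell\ge13$, then $\log\lambda>1.13$, whence
\[
D(500)\le2(6.22+5.21+4.08+2.95+1.82+0.69)<42 .\qedhere
\]
\end{proof}

A lower bound comes from a classical argument of Erd\H os (see \cite{ErSe75}). For
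each prime $p\le k$, remove from $W$ an element $\nu_p$ at which $v_p$ is maximal.
Every other element $\nu$ satisfies $v_p(\nu)\le v_p(\nu-\nu_p)$. It follows that
the product of the $u(\nu)$ over the remaining elements divides $(k-1)!$. Thus
\begin{equation}\label{erdos}
D(U)\ge(k-\pi(k))\log U-\log\bigl((k-1)!\bigr).
\end{equation}

Assume in the rest of this section that $k\ge25$.

Suppose first that $N<500$, so that $n<512$ by Lemma \ref{l:avoid}. A table of
primes shows that any $25$ consecutive positive integers below $512$ which include
at most two primes lie in one of the intervals $[198,226]$, $[282,310]$,
$[318,346]$. They then include $216$, $288$ or $324$, respectively. This
contradicts \eqref{twoprimes} or Lemma \ref{l:avoid}. Hence $N\ge500$, and Lemma
\ref{l:D} applies.

Let $25\le k\le62$, and let $f(k)$ be the right-hand side of \eqref{erdos} for
$U=500$. Since $f(k)>f(k-1)$ when $k$ is composite, it is enough to compute $f$ at
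$25$ and at the primes:
\[
\begin{array}{c|cccccccccc}
k&25&29&31&37&41&43&47&53&59&61\\ \hline
\lfloor f(k)\rfloor&44&50&49&59&63&62&65&73&80&78
\end{array}
\]
Thus $D(500)\ge44$, contrary to Lemma \ref{l:D}.

Let $k\ge63$, and take $U=8k$. We use $(k-1)!\le(k/\mathrm e)^k$ and the bound
$\pi(k)<1.26\,k/\log k$ of Rosser and Schoenfeld \cite{RoSc62}. Then \eqref{erdos}
gives
\[
D(8k)\ge k\Bigl(1+\log8-1.26\Bigl(1+\frac{\log8}{\log63}\Bigr)\Bigr)>k .
\]
Since $(\log8k)^2+2\log8k<k$ for $k\ge63$, this again contradicts Lemma \ref{l:D}.

\section{Proof of Theorem \ref{th:main} for $k\le24$}

The set $W$ contains $\lfloor k/2\rfloor$ consecutive even numbers, and one checks
that
\[
\sum_{5\le p\le k}\Bigl\lceil\frac{\lfloor k/2\rfloor}p\Bigr\rceil
<\Bigl\lfloor\frac k2\Bigr\rfloor\qquad(2\le k\le24),
\]
the sum being over primes. Hence some even $\nu\in W$ has no prime factor in
$[5,k]$. As $\nu$ is not $3$-smooth, we have $h(\nu)>1$, and Lemma \ref{l:rough}
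yields
\begin{equation}\label{m2}
m(2)>0 .
\end{equation}

If $k=2$, then \eqref{m2} forces $F=[n-1][n]$, a product of two coprime factors.
The even element of $W$ is $2h$, where $h\in\cH$. Both $[2h]$ and $[h]$ are
$\ell$-th powers, and so is their quotient $q^h+1$. Since $\ell$ is odd, this
contradicts Mih\u ailescu's theorem \cite{Mi04} that $8$ and $9$ are the only
consecutive perfect powers.

Let $3\le k\le24$, and let $e$ be the largest $3$-smooth integer not exceeding $k$.
Since $2e>k$, Lemma \ref{l:avoid} gives $w(2e)=0$, and so $w(e)=1$. Lemmas
\ref{l:smooth} and \ref{l:avoid} then show that $k_1\ge e$. By \eqref{m2}, the set
$W$ contains $g=\lfloor e/2\rfloor+1$ consecutive even numbers. Thus $k\ge2g-1$,
and $W$ contains a multiple of $2g$.

The first fact excludes $e=8$ and $e=24$. The second one, with Lemma \ref{l:avoid},
excludes $e=3,4,6,16$. In the same way, $k=k_1\in\{11,23\}$ is impossible, since $W$
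would contain a multiple of $k+1$. Three cases remain:
\[
\begin{array}{llll}
{\rm(A)}&9\le k\le11,&g=5,&9\le\kappa\le10;\\
{\rm(B)}&13\le k\le15,&g=7,&12\le\kappa\le15;\\
{\rm(C)}&19\le k\le23,&g=10,&18\le\kappa\le22 .
\end{array}
\]
In each case, let $V\subset W$ be a set of $2g-1$ consecutive integers with even
endpoints.

For (A) and (B) we restate \eqref{gap}. Take three elements of $V$ with
$h(\nu)>1$, and let $u_1\ge u_2\ge u_3$ be the corresponding values of $u(\nu)$.
Define the \emph{weight} of this triple to be $u_3(2u_2+u_3)/u_1^2$. Suppose that
$V\subset[X,1.1X]$. The values $h_1<h_2<h_3$ of $h(\nu)$ on the triple then satisfy
$X/u_i\le h_i\le1.1X/u_i$, so that \eqref{gap} gives
\begin{equation}\label{weight}
\frac{u_3(2u_2+u_3)}{u_1^2}<\frac{4.84}{\ell}.
\end{equation}
If $\ell\ge7$, the weight is thus less than $0.7$. In particular, $u_1>2u_3$,
since otherwise the weight would be at least $3/4$.

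\medskip
\noindent\emph{Case} (A).
As $W$ contains no multiple of $12$, we have $V=\{12s+j:2\le j\le10\}$ with
$s\ge1$. For $s=1,2,4,5,6$, this set contains $16$, $27$, $54$, $64$, $81$,
respectively. For $s=3$, we get $23,41,43\in\cH$, contrary to \eqref{gap3}. Hence
$s\ge7$, and \eqref{weight} applies.

Give $12s+j$ the label $j$. By Lemma \ref{l:avoid}, the $3$-smooth part is $1$ for
the labels $5$ and $7$, it is $2$ for the labels $2$ and $10$, and it is $6$ for the
label $6$. For the labels $3$ and $9$ the $3$-smooth parts are $3$ and $9$ in some
order, and for the labels $4$ and $8$ they are $4$ and $8$ in some order.

Call $\nu\in V$ \emph{good} if it is coprime to $35$. Then $u(\nu)$ is the
$3$-smooth part of $\nu$, and $h(\nu)>1$. There are at least five good elements, so
$\ell\ge7$ by \eqref{count}. Therefore at most two of the labels $2,5,7,10$ are
good, and at most two of the labels $4,6,8$ are good.

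At most one of $2,5,7,10$ labels a multiple of $7$. The multiples of $5$ must then
have the labels $\{2,7\}$ or $\{5,10\}$. So one of $4,6,8$ labels a multiple of $7$,
and this is the only multiple of $7$ in $V$. The values of $u$ on the good elements
thus include $2$, $3$, $9$ and two of $4$, $6$, $8$. Hence they include $4,3,2$ or
$9,8,6$, and both triples violate $u_1>2u_3$.

\medskip
\noindent\emph{Case} (B).
As $W$ contains no multiple of $16$, we have $V=\{16s+j:2\le j\le14\}$ with
$s\ge1$. Since $V$ contains no multiple of $18$, it contains exactly one multiple
of $9$, and this occurs for $j=7$ or $j=9$. Thus $s\equiv8$ or $0\pmod9$, so
$s\ge8$ and \eqref{weight} applies.

Label $16s+j$ by $j$ for all $j$, or by $16-j$ for all $j$, in such a way that the
multiple of $9$ has the label $9$. As $V$ contains no multiple of $27$, each element
has the same $3$-smooth part as its label. Call $\nu\in V$ \emph{good} if it is
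coprime to $5\cdot7\cdot11\cdot13$. Again $u(\nu)$ is then the $3$-smooth part of
$\nu$, and $h(\nu)>1$. The primes $5,7,11,13$ divide at most $3,2,2,1$ elements of
$V$, respectively. So there are at least five good elements, and $\ell\ge7$.

Suppose that there are at least six. Then $\ell\ge11$ by \eqref{count}. At most two
good elements have $u\le2$, and at most one has $u=3$. So three of them have
distinct values of $u$ in $\{4,6,8,9,12\}$. The weight of this triple is at least
$4(2\cdot6+4)/12^2=4/9>4.84/11$, contrary to \eqref{weight}.

Suppose that there are exactly five. The multiples of $5$, $7$, $11$, $13$ then form
disjoint sets with $3$, $2$, $2$, $1$ elements. The possible labels are as follows:
\[
\begin{array}{c|c|c|c}
\text{multiples of }11&\text{multiples of }5&\text{multiples of }7&
\text{remaining labels}\\ \hline
2,13&4,9,14&3,10&\{5,7,11\}\cup\{6,8,12\}\\
2,13&4,9,14&5,12&\{7,10,11\}\cup\{3,6,8\}\\
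3,14&2,7,12&4,11&\{5,10,13\}\cup\{6,8,9\}\\
3,14&2,7,12&6,13&\{5,10,11\}\cup\{4,8,9\}
\end{array}
\]
In each row, one of the two triples in the last column avoids the multiple of $13$,
and so consists of good elements. Its weight is at least $45/64$, which is the value
for $\{3,6,8\}$. Since $45/64>0.7$, this contradicts \eqref{weight}.

\medskip
\noindent\emph{Case} (C).
As $W$ contains no multiple of $24$, the set $V$ consists of the integers of
$[24s+2,24s+20]$ or of $[24s+4,24s+22]$, where $s\ge1$ and $N\ge24s$. For
$1\le s\le20$ with $s\ne8$, the interval $[24s+4,24s+20]$ contains a multiple of
$27$, $32$ or $36$, contrary to Lemma \ref{l:avoid}. For $s=8$, it contains the
primes $197$, $199$, $211$, contrary to \eqref{twoprimes}. Hence $N\ge504$, and
Lemma \ref{l:D} gives $D(500)<42$.

The set $V$ contains $10$, $5$, $2$, $1$, $0$ multiples of $2$, $4$, $8$, $16$, $32$,
and $6$, $2$, $0$ multiples of $3$, $9$, $27$, respectively. For each of the six
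primes $p$ with $5\le p\le19$, remove from $V$ an element at which $v_p$ is maximal.
At least $13$ elements remain. As in the proof of \eqref{erdos}, the product of the
$u(\nu)$ over these elements divides
\[
2^{18}\cdot3^8\cdot5^3\cdot7^2\cdot11\cdot13\cdot17=4\cdot18!\,.
\]
Therefore
\[
D(500)\ge13\log500-\log(4\cdot18!)>80.7-37.8>42 .
\]
This last contradiction establishes Theorem \ref{th:main}.

\end{document}
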